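\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\title[Symmetries of star products]{Symmetries of star products: rigidity without invariant connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\h}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sym}{\mathrm{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{gabber}{Gabber's theorem}
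\newtheorem*{morozov}{Morozov's lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We study the symmetries of a differential star product on a symplectic
$n$-manifold, with no restriction on the orders of its terms. We prove
that infinitesimal symmetries are locally determined by their 1-jets on
a dense open set, and that their Taylor expansions at any point form a
space of dimension at most $n(n+3)/2$. This is a sharp form of the
non-existence of a natural deformation quantization, proved by Katsylo
and Timashev. The expected reason for such a bound is an invariant
connection. We show that there may be none: there exists a complete
Hamiltonian flow which preserves a star product but no linear
connection.
\end{abstract}

\maketitle

\section*{Introduction}

A symplectic manifold has a huge supply of symmetries, and most of them
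are lost under quantization. Katsylo and Timashev \cite[Thm.\,6]{KT}
proved that no star product on Poisson manifolds is given by a formula
valid in all coordinate systems. Their proof reduces to the symplectic
case, where it shows that a star product cannot be invariant under all
local symplectomorphisms. Tang \cite{Tang} gave an explicit
finite-dimensional Lie algebra of Hamiltonian fields on the plane which
preserves no star product. These results lead one to ask how much
symmetry can survive, and which geometric structure is responsible for
the loss.

Under restrictions on the orders of the terms, the answer is known. A
star product of Vey type determines a symplectic connection
\cite{BFFLS}, \cite{Lich}. Gutt and Rawnsley \cite{GR} extended this to
all star products whose first and second terms have orders at most 1
and~2, respectively, in each argument. Conversely, Fedosov's
construction \cite{Fedosov} turns an invariant connection into an
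invariant star product. So, within this class, an invariant star product
exists if and only if an invariant connection does. This equivalence is
sometimes quoted without the restriction on orders, see
e.g.~\cite[2.1]{Hamachi}. Tang observes that the known results all
support it, but that for general star products the absence of an
invariant connection is not enough to conclude.

In this paper we remove the restriction on orders. It turns out that the
bound on the amount of symmetry remains true, whereas the equivalence
does not.

The paper is organized as follows. In \S\ref{prelim} we write the
invariance condition as a commutator equation. In \S\ref{rigid} we
deduce the sharp bound $n(n+3)/2$ for an arbitrary star product and
describe the case of equality (Theorem~\ref{main}). This contains the
theorems of Katsylo--Timashev and Tang just quoted. In \S\ref{example}
we construct a symplectomorphism and a complete Hamiltonian flow which
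preserve a star product but no connection (Theorem~\ref{counter}). In
\S\ref{order} we find the exact order of the second term up to which a
star product determines a connection: it does for total order~4 and
does not for total order~5 (Theorem~\ref{threshold}).

\subsubsection*{Convention}

Manifolds are real, smooth, Hausdorff and second countable. Vector
fields which act as symmetries are real. The coefficients of a star
product may be real or complex; in our examples they are real. We sum
over repeated upper and lower indices.

\section{Preliminaries}
\label{prelim}

\subsection{Star products}

Let $M$ be a symplectic manifold of dimension~$n$, with Poisson bivector
$\beta$ and bracket $\{f,g\}=\beta^{ij}\partial_if\,\partial_jg$. A
\emph{star product} is an associative product
\begin{equation*}
f\star g=fg+\h\beta_1(f,g)+\h^2\beta_2(f,g)+\cdots
\end{equation*}
on formal series in~$\h$, where the $\beta_m$ are bidifferential
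operators and the skew-symmetric part of $\beta_1$ is the Poisson
bracket. We call it \emph{normalized} if $\beta_1$ equals the Poisson
bracket, as in~\cite{KT}. The \emph{order} of a bidifferential operator
means its total order in both arguments.

In Darboux coordinates we have the Moyal product
\begin{equation*}
f*g=\sum_m\frac{\h^m}{m!}\Pi^m(f,g),\qquad
\Pi^m(f,g)=\beta^{i_1j_1}\!\cdots\beta^{i_mj_m}\,
\partial_{i_1\dots i_m}f\;\partial_{j_1\dots j_m}g.
\end{equation*}
It is invariant under affine symplectic maps. A Hamiltonian field
$X=\{H,\cdot\}$ extends to a derivation of~$*$, namely
\begin{equation*}
\widehat Xf=\frac{H*f-f*H}{2\h}=Xf+\h^2P_Xf+\cdots,\qquad
P_X=\tfrac16\,\beta^{jb}\beta^{kc}(\partial_j\partial_kX^a)\,
\partial_a\partial_b\partial_c.
\end{equation*}
The symbol of $P_X$ is, up to a factor, the cubic form of third
derivatives of~$H$, with indices raised. It vanishes at a point exactly
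when all second derivatives of $X$ do.

\subsection{The invariance equation}

\begin{definition}
A \emph{symmetry} of $\star$ is a vector field, defined on an open
subset of~$M$, which preserves $\beta_1$ and~$\beta_2$.
\end{definition}

Symmetries are symplectic, and every vector field preserving $\star$ is
a symmetry. Let $\delta E(f,g)=fE(g)-E(fg)+E(f)g$ be the Hochschild
coboundary. Its kernel consists of vector fields. We shall use the fact
that a symmetric bidifferential Hochschild cocycle is locally of the
form $\delta E$ with $E$ a differential operator \cite{Vey},
\cite{GR99}.

\begin{lemma}\label{equation}
Each point has a Darboux neighborhood carrying differential operators
$E_1,E_2$ with the following property. For a vector field~$X$, put
\begin{equation*}
X^{(1)}=[E_1,X],\qquad X^{(2)}=[E_2,X]+\tfrac12[E_1,X^{(1)}].
\end{equation*}
If $X$ is a symmetry, then $X^{(1)}$ and $X^{(2)}-P_X$ are vector
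fields.
\end{lemma}

\begin{proof}
Choose $E_1$ with $\delta E_1=\beta_1-\Pi^1$. Transporting $\star$ by
$\exp(\h E_1)$, we get a normalized product. Its second term differs
from $\frac12\Pi^2$ by a cocycle, whose symmetric part we write as
$\delta E_2$. Thus $T=\exp(\h E_1+\h^2E_2)$ transports $\star$ to a
product congruent to $fg+\h\Pi^1+\h^2(\frac12\Pi^2+C)$ modulo~$\h^3$,
where $C$ is skew-symmetric.

The series $TXT^{-1}=X+\h X^{(1)}+\h^2X^{(2)}+\cdots$ is a derivation of
this product modulo~$\h^3$. In order~$\h$ this gives
$\delta X^{(1)}=L_X\Pi^1=0$. In order~$\h^2$ the symmetric part of the
equation reads $\delta X^{(2)}=\frac12L_X\Pi^2$. The same computation
for $\widehat X$ gives $\delta P_X=\frac12L_X\Pi^2$.
\end{proof}

The orders of $E_1,E_2$ are arbitrary. So there may be a lot of
cancellation in the commutators, and this is the main difficulty in what
follows.

\subsection{Two algebraic facts}

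\begin{gabber}[\cite{Gabber}]
Let $U$ be a non-negatively filtered $\mathbb{Q}$-algebra such that
$\gr U$ is commutative and Noetherian, and let $\N$ be a filtered
$U$-module with $\gr\N$ finitely generated. Then the radical of the
annihilator of $\gr\N$ is closed under the Poisson bracket of~$\gr U$.
\end{gabber}

\begin{morozov}[{\cite[Ch.\,VIII, \S11.2]{Bourbaki}}]
Let $e\ne0$ and $h$ be elements of a finite-dimensional real Lie algebra
$\g$ such that $[h,e]=2e$ and $h\in[e,\g]$. Then $e,h$ can be completed
to an $\mathfrak{sl}_2$-triple $(e,h,f)$.
\end{morozov}

\section{Rigidity}
\label{rigid}

\begin{theorem}\label{main}
Let $\star$ be any star product on a symplectic $n$-manifold~$M$.
\begin{enumerate}
\item There is a dense open set $M^\circ\subset M$ such that a symmetry
defined on~$M$, whose 1-jet vanishes at a point $z\in M^\circ$, vanishes
in a neighborhood of~$z$.
\item For every $z\in M$, the Taylor expansions at $z$ of the symmetries
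defined near $z$ form a space of dimension at most $n(n+3)/2$.
\item The Moyal product attains this bound. Conversely, suppose that the
bound is attained at $z$ by fields preserving all of~$\star$. Then, near
each point of a dense open subset of a neighborhood of~$z$, there are
Darboux coordinates in which
$f\star g=\kappa\sum_m\lambda^m\Pi^m(f,g)/m!$, where
$\kappa=1+O(\h)$ and $\lambda=\h+O(\h^2)$ are series with constant
coefficients.
\end{enumerate}
\end{theorem}

\begin{corollary}
If a Lie group acts effectively and analytically on a connected analytic
symplectic $n$-manifold and preserves a star product modulo~$\h^3$, then
its dimension is at most $n(n+3)/2$.
\end{corollary}

\begin{remark}
A natural quantization in the sense of \cite{KT} would have all
Hamiltonian fields as symmetries, contrary to~(2). Tang's algebra is
generated by the Hamiltonians $x^3,x^2,x,y$. It contains all
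$(x-x_0)^3$, so it is excluded by~(1). For the star products of
\cite{Lich}, \cite{GR} the theorem follows from the existence of an
invariant connection. By Theorem~\ref{counter}, that argument is not
available in general.
\end{remark}

\subsection{Finiteness}

\begin{lemma}\label{finite}
For every $z\in M$, the Taylor expansions at $z$ of local symmetries
form a finite-dimensional space.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of the ring of complex formal series
at~$z$, let $D=K\langle\partial_1,\dots,\partial_n\rangle$ with its
order filtration~$D_k$, and put $\Theta=\bigoplus K\partial_i$. We
regard $E_1,E_2$ as elements of~$D$. Consider a vector field
$\xi=\xi^a\partial_a$ with indeterminate components. Let $\M$ be the
left $D$-module with generators $\xi^a$ and with the linear differential
relations which say that $\xi^{(1)}$ and $\xi^{(2)}-P_\xi$ have order
$\le1$. By Lemma~\ref{equation}, each symmetry gives a homomorphism
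$\M\to K$. The constants of $K$ form the field~$\CC$, so the space of
such homomorphisms has dimension at most $\dim_K\M$. We prove that
$\dim_K\M<\infty$.

For a $K$-subspace $\F\subset\Theta$ closed under brackets, let
$U(\F)\subset D$ be the subring generated by $K$ and~$\F$. It is
filtered by order, with $\gr U(\F)=\Sym\F$. Choose $\F$ maximal among
those for which
\begin{equation*}
\M_0=\sum_aU(\F)\xi^a
\end{equation*}
is finite-dimensional; the zero subspace has this property. By the
Leibniz rule, if $E\in U(\F)$ and $B$ is a differential operator with
coefficients in~$\M_0$, then $[E,B]$ has coefficients in~$\M_0$.

\emph{Step 1: supports.} Let $\F'\supset\F$ be closed under brackets.
Filter $\N=U(\F')\M_0$ by $\N_k=(U(\F')\cap D_k)\M_0$. Then $\gr\N$ is
an $\Sym\F'$-module generated by~$\M_0$, and the ideal generated by $\F$
kills it. Each $v\in\F$ also preserves the filtration, so it acts on
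$\gr\N$ in degree zero, with $v(qm)=\{v,q\}m+q\,vm$ for $q\in\Sym\F'$.
Hence $q^rm=0$ implies $q^{r+1}vm=0$. It follows that $\gr\N$ has the
same support as its submodule generated by the~$\xi^a$.

Thus, if $\eta:\F'\to\overline K$ is a point of the support, then
$\eta|_\F=0$, and there is a non-zero vector $w\in\overline K^n$ such
that every relation $q_a\xi^a=0$ in $\gr\N$ implies $q_a(\eta)w^a=0$.

\emph{Step 2.} We claim the following. \emph{Let $E\in D$ and $d\ge1$.
If the coefficients of $[E,\xi]$ at all derivatives of order $>d$ lie
in~$\M_0$, then $E\in U(\F)+D_d$.}

Modifying $E$ by an element of $U(\F)$, assume that its order $N$ is as
small as possible. Suppose that $N>d$. The symbol
$S(\zeta)\in\Sym^N\Theta$ of $E$ does not lie in~$\Sym^N\F$. Let $\G$ be
the least subspace containing $\F$ such that $S\in\Sym^N\G$, and let
$\F'$ be the closure of $\G$ under brackets. Then $\F'\ne\F$. The terms
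of order $N$ in $[E,\xi]$ show that the polynomial
\begin{equation*}
\frac{\partial S}{\partial\zeta_i}\,(\partial_i\xi^a)\,\zeta_a
\end{equation*}
in $\zeta$ has coefficients in~$\M_0$. It involves only derivatives of
the $\xi^a$ along~$\G$, so it gives relations in $\gr\N$. For $\eta,w$
as in Step~1 we get
$(\eta_i\,\partial S/\partial\zeta_i)\cdot(w^a\zeta_a)=0$. Hence $S$ is
constant in the direction~$\eta$. Together with $\eta|_\F=0$, this means
that $\eta|_\G=0$.

So $\G$ lies in the radical of the annihilator of $\gr\N$. By Gabber's
theorem, so does~$\F'$. Then $\dim_K\N<\infty$, contrary to the choice
of~$\F$. The claim is proved.

\emph{Step 3.} The claim with $d=1$ gives $E_1=F+v$, where $F\in U(\F)$
and $v\in\Theta$. The operator $[F,\xi]=\xi^{(1)}-[v,\xi]$ has order
$\le1$. Therefore, modulo operators of order $\le1$, the Jacobi identity
gives
\begin{equation*}
P_\xi\equiv\xi^{(2)}\equiv[E,\xi]+\tfrac12[F,[F,\xi]],
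\qquad E=E_2+\tfrac12[F,v].
\end{equation*}
The double commutator has coefficients in~$\M_0$. The claim with $d=3$
now gives $E\in U(\F)+D_3$. Consequently the coefficients of the symbol
of $P_\xi$ lie in $D_1\M_0$. Apply Step~1 with $\F'=\Theta$, so that
$\N=\M$. At a point of the support we obtain
$(\beta^{jb}\eta_j\zeta_b)^2(w^a\zeta_a)=0$, whence $\eta=0$. Thus $\M$
is finite-dimensional.
\end{proof}

For a space $\g$ of vector fields, let $\g_z^k$ be the subspace of
fields with zero $k$-jet at~$z$, and let $d_k(z)$ be its codimension.
The function $d_k$ is bounded and lower semicontinuous, so it is locally
constant on a dense open set. We recall a standard observation.

\begin{lemma}\label{prolong}
If $d_k$ and $d_{k+1}$ are constant and equal on a connected open
set~$W$, then a field from $\g$ with zero $k$-jet at a point of $W$
vanishes on~$W$.
\end{lemma}

\begin{proof}
Locally choose $X_i\in\g$ whose $k$-jets form a basis of the $k$-jets of
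$\g$ at each point. For $X\in\g$ we have
$j^{k+1}X=\sum a_i\,j^{k+1}X_i$ with smooth functions~$a_i$.
Differentiating the corresponding relation between $k$-jets gives
$\sum da_i\otimes j^kX_i=0$. So the $a_i$ are locally constant, and the
zero set of $j^kX$ is open and closed in~$W$.
\end{proof}

\subsection{Nilpotent algebras}

\begin{lemma}\label{nilpotent}
Let $\uu$ be a finite-dimensional nilpotent Lie algebra of symmetries on
a non-empty open set. There is a point $z$ such that all fields in
$\uu_z^1$ vanish near~$z$.
\end{lemma}

\begin{proof}
Shrink the open set to a connected set $W$ on which
Lemma~\ref{equation} applies and $d_1,d_2$ are constant. By
Lemma~\ref{prolong}, it suffices to find one point with
$\uu_z^1=\uu_z^2$. Let $\Phi:T^*W\to\uu^*$ be the moment map; its
components are the symbols $\sigma(Y)$, $Y\in\uu$. Choose
$\rho=(z,\zeta)$, $\zeta\ne0$, near which $\Phi$ has constant rank. We
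show that the symbol of $P_X$ vanishes at $\rho$ for all $X\in\uu_z^1$.
The same then holds for all nearby~$\zeta$, which gives $X\in\uu_z^2$.

Put $\hh=\uu_z^0$. Near~$\rho$, the map $\Phi$ is a submersion onto a
submanifold of~$\uu^*$. This submanifold contains a neighborhood of
$\Phi(\rho)$ in $\hh^\perp=\Phi(T_z^*W)$. Hence, in a conic neighborhood
$\Omega$ of~$\rho$, the set $\Sigma=\Phi^{-1}(\hh^\perp)$ is a
submanifold. It is cut out by the symbols of some
$Y_1,\dots,Y_r\in\hh$, with independent differentials. Take $\Omega$
such that every homogeneous function vanishing on $\Sigma$ is a
combination of the $\sigma(Y_j)$ with homogeneous coefficients. Let $\I$
be the left ideal generated by $\hh$ in the ring of classical
pseudodifferential operators on~$\Omega$, taken modulo operators of
order~$-\infty$.

\emph{The principal symbol of every element of $\I$ vanishes
on~$\Sigma$.} Indeed, a point $(z',\zeta')\in\Sigma$ is conormal to the
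local $\hh$-orbit $O$ through~$z'$. Nilpotent groups are unimodular, so
$O$ carries an invariant positive density. Dividing this measure by the
Liouville measure, we get a generalized function $u$ near~$z'$ killed
by~$\hh$. It is conormal to~$O$, with nowhere vanishing principal
symbol. Elements of $\I$ kill $u$ microlocally. Applying an operator to
a conormal distribution multiplies its principal symbol by that of the
operator \cite[18.2]{Hor}, and the assertion follows.

We can therefore divide by the $Y_j$ order by order: every element of
$\I$ of order $\le1$ equals $\sum A_jY_j$ with $A_j$ of order $\le0$. In
particular, for $X\in\uu_z^1$,
\begin{equation}\label{division}
X=\sum A_jY_j,\qquad\sigma_0(A_j)(\rho)=0,
\end{equation}
where the second equality holds because $d\sigma(X)$ vanishes at~$\rho$.

Commuting \eqref{division} with $E_1$ gives
$\sum[E_1,A_j]Y_j=X^{(1)}-\sum A_jY_j^{(1)}$. This element of $\I$ has
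order $\le1$, so it equals $\sum B_jY_j$ with $B_j$ of order $\le0$.
Commuting the relation $\sum([E_1,A_j]-B_j)Y_j=0$ with $E_1$ shows that
$\sum([E_1,A_j]-B_j)Y_j^{(1)}\in\I$. Now \eqref{division} yields,
modulo~$\I$,
\begin{equation*}
X^{(2)}\equiv\sum A_jY_j^{(2)}+\sum[E_1,A_j]Y_j^{(1)}
\equiv\sum A_jY_j^{(2)}+\sum B_jY_j^{(1)}.
\end{equation*}
By Lemma~\ref{equation}, both ends have order $\le3$. Their symbols of
order~3 therefore agree at $\rho\in\Sigma$. On the right this symbol is
zero by~\eqref{division}, and on the left it is the symbol of~$P_X$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

(1) Let $\g$ be the algebra of symmetries on~$M$. By Baire's theorem,
there is a dense set of points near which each $d_k$ is locally
constant. At such a point $d_k=d_{k+1}$ for some~$k$, by
Lemma~\ref{finite}. By Lemma~\ref{prolong}, the point has a connected
neighborhood $W$ such that $d_0,d_1$ are constant on~$W$, the algebra
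$\g|_W$ is finite-dimensional, and its elements are determined by their
$k$-jets at any point of~$W$. Let $M^\circ$ be the union of these~$W$.
Replace $\g$ by~$\g|_W$. It suffices to show that $\g_z^1=0$ for one
$z\in W$.

Let $\rr$ and $\uu$ be the radical and the nilradical of~$\g$. By
Lemma~\ref{nilpotent}, we may choose $z$ with $\uu_z^1=0$. We omit $z$
from the notation and put $\g^{-1}=\g$. Since
$[\g^1,\g^j]\subset\g^{j+1}$ and $\g^k=0$, the elements of $\g^1$ are
$\ad$-nilpotent. The $\ad$-nilpotent elements of $\rr$ lie in~$\uu$, so
$\g^1\cap\rr=0$.

Suppose that $0\ne e\in\g^1$. Apply the Jacobson--Morozov theorem in
$\g/\rr$. It gives $h\in[e,\g]\subset\g^0$ with $[h,e]-2e\in\rr$. This
difference also lies in~$\g^1$, so it is zero. By Morozov's lemma, there
is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in~$\g$.

We compute the trace of $h$ on $T_zM$. The tangent space $\g/\g^0$ to
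the orbit is a quotient of $\g/[e,\g]$, so the eigenvalues of $h$ on it
are non-positive. The eigenvalue $-2$ does occur. Otherwise $f\in\g^0$,
and $h=[e,f]\in\g^1$ would be $\ad$-nilpotent. On the normal space to
the orbit $h$ acts by zero, because the orbits form a regular foliation
of $W$ and $h$ is tangent to its leaves. So the trace is negative. This
is impossible for a symplectic vector field.

(2) Take finitely many symmetries with independent Taylor expansions
at~$z$, and replace $M$ by their common domain. Their jets of some
finite order are independent at $z$, hence at all nearby points. So they
are independent on one of the sets $W$ above. By~(1), their number is at
most the dimension $n+n(n+1)/2$ of the space of 1-jets of symplectic
fields.

(3) The affine symplectic algebra has dimension $n(n+3)/2$ and preserves
the Moyal product. For the converse, the proof of (2) gives sets~$W$,
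with dense union near~$z$, on which $\g$ has this dimension and
preserves~$\star$. At a point of $W$ we have
$\g^0\simeq\mathfrak{sp}_n$ and $\g=\g^0\oplus V$, where $V$ is the
standard module. Neither $V$ nor $\g^0\simeq\Sym^2V$ occurs in
$\bigwedge^2V$, so $[V,V]=0$. The flows of $V$ give Darboux coordinates
in which $\g$ is the affine symplectic algebra.

Each $\beta_m$ then has constant coefficients, and its symbol is a
polynomial in $\beta(\zeta,\zeta')$. So $\star$ has symbol
$B(\beta(\zeta,\zeta'))$ for a series~$B$. The three pairings of three
covectors are algebraically independent. Hence associativity means that
$B(a)B(b+c)=B(c)B(a+b)$ identically. Putting $c=0$, we get
$B(a)=\kappa e^{\lambda a}$. \qed

\section{An invariant star product without an invariant connection}
\label{example}

\begin{theorem}\label{counter}
For every even $n\ge6$ there exist a connected symplectic $n$-manifold,
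a normalized star product on it, and a symplectomorphism which preserves
the star product but no linear connection.

For every even $n\ge8$ there is such an example with a complete
Hamiltonian flow in place of the symplectomorphism. Its Hamiltonian $r$
satisfies $r\star f-f\star r=2\h\{r,f\}$ for all~$f$.
\end{theorem}

The connections are not assumed to be symplectic or torsion-free. The
proof even excludes connections with locally Lipschitz coefficients.

The idea is as follows. We find a star product and a \emph{singular}
Hamiltonian whose effect on the product is, to first order, a difference
of two terms, each regular in one of two charts. These terms can be
absorbed by an extra coordinate. The effect of the same Hamiltonian on a
connection is too singular to be absorbed.

\subsection{Notation}
\label{notation}

Consider $\RR^4$ with coordinates $x_1,x_2,p_1,p_2$, where
$\{x_i,p_i\}=1$. Put $\partial_i=\partial/\partial x_i$,
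$b_i=\partial/\partial p_i$, and
\begin{equation*}
\theta=x_1\partial_1+x_2\partial_2,\qquad
J=b_1\partial_1+b_2\partial_2,\qquad H=\frac1{x_1x_2}.
\end{equation*}
Let $\D$ be the ring of differential operators generated by
$x_i,\partial_i,b_i$. The $b_i$ are central in~$\D$, and we treat them
as scalars. Let $\D_1$, $\D_2$, $\D_{12}$ be obtained from $\D$ by
inverting $x_1$, $x_2$, or both. The linear symplectic maps
\begin{equation*}
\ell_\mu(x_1,x_2,p_1,p_2)=(\mu x_1,\ x_2/\mu,\ p_1/\mu,\ \mu p_2),
\qquad\mu>0,
\end{equation*}
preserve $\theta$, $J$ and~$H$. We call an operator \emph{balanced} if
it is invariant under all~$\ell_\mu$.

Put $C=\cosh(\h J)$ and $S=\h^{-1}\sinh(\h J)$. The field
$X=\{H,\cdot\}$ and the derivation $\widehat X$ are the elements of
$\D_{12}[[\h]]$ given by the following functions of $x$ and~$b$:
\begin{equation*}
X=J(H),\qquad\widehat X=\frac{H(x+\h b)-H(x-\h b)}{2\h}=S(H).
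\end{equation*}
The flow of $X$ is $\varphi_t(x,p)=(x,\,p+t\,dH(x))$. The operator
$e^{t\widehat X}:=e^{t(\widehat X-X)}\varphi_t^*$ is an automorphism of
the Moyal product.

A series of differential operators $A=1+O(\h^2)$ defines a normalized
star product $f\star_Ag=A^{-1}(Af*Ag)$. The pullback of $\star_A$ by an
affine symplectic map $\alpha$ is $\star_{\alpha^*A}$. Its pullback by
$\varphi_t$ is $\star_{\Psi_tA}$, where
\begin{equation*}
\Psi_tA=e^{t\widehat X}A\,\varphi_{-t}^*.
\end{equation*}
The $\Psi_t$ form a one-parameter group of linear maps, with generator
$A\mapsto\widehat XA-AX$. They preserve the space of balanced elements
of $\D_{12}[[\h]]$. For $A\in\D_{12}[[\h]]$, the coefficient of each
power of $\h$ in $\Psi_tA$ is a polynomial in~$t$.

\subsection{A singular Hamiltonian}

\begin{lemma}\label{singular}
There are balanced series $T\in1+\h^2\D[[\h]]$, $R\in\h^2\D_1[[\h]]$ and
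$R'\in\h^2\D_2[[\h]]$ such that
\begin{equation*}
\widehat XT-TX=R-R'.
\end{equation*}
\end{lemma}

\begin{proof}
Put $L=\RR[x,b][x_1^{-1}]+\RR[x,b][x_2^{-1}]$. This is a $\D$-submodule
of the ring of Laurent polynomials in $x$ over $\RR[b]$. Let $u$ be the
class of $H$ modulo~$L$. Then $x_iu=0$, and
$\theta J^ju=-(2+j)J^ju$. For $f\in\RR[x,b]$, write $f(0)$ for its value
at $x=0$. We have $fu=f(0)u$, and hence
$f\cdot e^{\pm\h J}u=(e^{\mp\h J}f)(0)\,e^{\pm\h J}u$. It follows that
\begin{equation}\label{polar}
\begin{aligned}
f\cdot Ju&=f(0)\,Ju-(Jf)(0)\,u,\\
f\cdot Su&=(Cf)(0)\,Su-(Sf)(0)\,Cu.
\end{aligned}
\end{equation}

We look for $T=\sum_{k\ge0}\h^{2k}q_k(\theta)J^{2k}$, with polynomials
$q_k$ and $q_0=1$, such that
\begin{equation}\label{four}
Tu=Cu,\quad TJu=Su,\quad(CTf)(0)=f(0),\quad(STf)(0)=(Jf)(0)
\end{equation}
for all~$f$. Note that $(J^jq(\theta)f)(0)=q(j)(J^jf)(0)$. So
\eqref{four} holds if, for every $k\ge1$,
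\begin{align*}
q_k(-2k-2)&=\frac1{(2k)!},&
q_k(0)&=-\sum_{i=1}^k\frac{q_{k-i}(2i)}{(2i)!},\\
q_k(-2k-3)&=\frac1{(2k+1)!},&
q_k(1)&=-\sum_{i=1}^k\frac{q_{k-i}(2i+1)}{(2i+1)!}.
\end{align*}
The four nodes are distinct, so these conditions define polynomials
$q_k$ of degree $\le3$ recursively.

Put $Q=\widehat XT-TX$. By \eqref{polar} and~\eqref{four}, the class of
$Qf$ modulo $L$ is
\begin{equation*}
(CTf)(0)\,Su-(STf)(0)\,Cu-f(0)\,TJu+(Jf)(0)\,Tu=0.
\end{equation*}
Write $Q=\sum Q_\alpha\partial^\alpha$ and apply it to the monomials
$x^\alpha$. Induction on $|\alpha|$ shows that all $Q_\alpha$ lie in
$L[[\h]]$. Thus each monomial of $Q$ belongs to $\D_1$ or to~$\D_2$.
Monomials are eigenvectors of the $\ell_\mu$ and $Q$ is balanced, so
each monomial of $Q$ is balanced. Since $Q=O(\h^2)$, distributing its
monomials between $R$ and $-R'$ finishes the proof.
\end{proof}

\subsection{Two charts}
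\label{charts}

We add a pair of conjugate coordinates $c,s$ and work in~$\RR^6$. Our
operators will contain no derivatives in $c,s$, and $\Psi_t$ commutes
with multiplication by functions of $c,s$. Put
\begin{equation*}
U=\{\tfrac12<x_1<2,\ |s|<1\},\qquad U'=\{\tfrac12<x_2<2,\ |s|<1\}.
\end{equation*}
The series $R$ is regular on~$U$, and $R'$ is regular on~$U'$. For
$l\ge1$ put
\begin{equation*}
\mu_l=16^{-l},\qquad t_l=e^{-1/\mu_l},\qquad\Lambda_l=e^{1/t_l}.
\end{equation*}
Let $j$ run over the pairs $(l,\tau)$ with $\tau\in\{0,t_l\}$. Define
symplectomorphisms of $\{x_1x_2\ne0\}$ by
\begin{equation*}
\gamma_j=\alpha_j\circ\varphi_\tau,\qquad
\alpha_j(x,p,c,s)=\bigl(\ell_{\mu_l}(x,p),\ c,\ s+\Lambda_l(c-\tau)\bigr).
\end{equation*}
Put $U_j=U\cap\gamma_j^{-1}(U')$ and $U'_j=\gamma_j(U_j)$. We have
$\mu_l/2<x_2<2\mu_l$ on~$U_j$, and $\mu_l/2<x_1<2\mu_l$ on~$U'_j$. On
both sets $|c-\tau|<2/\Lambda_l<t_l/4$. Hence the $U_j$ are non-empty
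and pairwise disjoint, and so are the~$U'_j$. The graph of
$\gamma_j:U_j\to U'_j$ is closed in $U\times U'$, because $x_1x_2$ is
bounded away from zero on it.

\begin{lemma}\label{glue}
There are normalized star products on $U$ and $U'$ for which every
$\gamma_j:U_j\to U'_j$ is an isomorphism.
\end{lemma}

\begin{proof}
Put
\begin{equation*}
W(t)=t^{-1}\bigl(\Psi_t(T+tR')-T\bigr)-R.
\end{equation*}
In each order in~$\h$, this is a polynomial in~$t$. By
Lemma~\ref{singular}, $W(0)=0$. For $j=(l,\tau)$ put
$V_j=\Psi_\tau R'-R-W(t_l)$. Then
\begin{equation}\label{mismatch}
\Psi_\tau(T+cR')=T+cR+cW(t_l)+(c-\tau)V_j.
\end{equation}
Indeed, both sides are affine in~$c$, have the same slope, and agree at
$c=\tau$. The series $W(t_l)$ and $V_j$ are balanced and divisible
by~$\h^2$.

Choose a smooth function $\chi$ supported in $(\frac14,4)$ and equal to
1 on $[\frac12,2]$. Choose a smooth function $\psi$ supported in
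$(-\frac12,\frac12)$ and equal to 1 on $[-\frac14,\frac14]$. Put
$\psi_j=\psi((c-\tau)/t_l)$ and
\begin{align*}
A&=T+cR+c\sum_l\chi(x_2/\mu_l)\,W(t_l)
-\sum_{j=(l,\tau)}\frac{s}{\Lambda_l}\,\chi(x_2/\mu_l)\,\psi_j\,V_j,\\
A'&=T+cR'-\sum_{j=(l,\tau)}\frac{s}{\Lambda_l}\,\chi(x_1/\mu_l)\,\psi_j\,
\Psi_{-\tau}V_j.
\end{align*}
Fix a power of~$\h$. The operators in these sums have orders bounded
independently of~$l$. On a compact subset of~$U$, respectively~$U'$, any
fixed derivative of the coefficients of the $l$-th terms is
\begin{equation*}
O\bigl(\mu_l^{-N}(t_l+t_l^{-N}/\Lambda_l)\bigr)
\end{equation*}
for some $N$ independent of~$l$. These bounds are summable. So $A$ and
$A'$ are series of differential operators with smooth coefficients on
$U$ and~$U'$, and both are $1+O(\h^2)$.

On $U_j$ and $U'_j$, respectively, all cutoff functions equal 0 or~1,
and we have
\begin{equation*}
A=T+cR+cW(t_l)-\frac{s}{\Lambda_l}V_j,\qquad
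A'=T+cR'-\frac{s}{\Lambda_l}\Psi_{-\tau}V_j.
\end{equation*}
Balanced operators are fixed by~$\alpha_j$. Using \eqref{mismatch}, we
get
\begin{equation*}
\Psi_\tau(\alpha_j^*A')
=\Psi_\tau(T+cR')-\frac{s+\Lambda_l(c-\tau)}{\Lambda_l}V_j=A
\end{equation*}
on~$U_j$. By~\ref{notation}, $\gamma_j$ pulls $\star_{A'}$ back
to~$\star_A$.
\end{proof}

\begin{lemma}\label{noconn}
There are no linear connections $\nabla$ on $U$ and $\nabla'$ on~$U'$,
with locally Lipschitz coefficients, such that
$\gamma_j^*\nabla'=\nabla$ on $U_j$ for all~$j$.
\end{lemma}

\begin{proof}
Suppose that they exist. Let $G,G'$ be their Christoffel symbols
$\Gamma^{p_2}_{x_2x_2}$. Write $\mu=\mu_l$, and consider the points
$z_\tau\in U_j$ and $z'_\tau=\alpha_j(z_\tau)\in U'_j$ given by
\begin{equation*}
z_\tau=(1,\mu,0,0,\tau,0),\qquad z'_\tau=(\mu,1,0,0,\tau,0).
\end{equation*}
As $l\to\infty$, they converge to points of $U$ and~$U'$, respectively.
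We compare the symbols $\Gamma^{p_2}_{x_2x_2}$ of the two sides of
$\alpha_j^*\nabla'=\varphi_{-\tau}^*\nabla$ at~$z_\tau$.

On the left we get $\mu^{-3}G'(z'_\tau)$. At $x=(1,\mu)$, the first and
second derivatives of $H$ are $O(\mu^{-3})$, while
$\partial_2^3H=-6\mu^{-4}$. So $\varphi_{-\tau}$ moves $z_\tau$ by
$O(\tau\mu^{-3})$, and its Jacobian matrix there is
$1+O(\tau\mu^{-3})$. The inhomogeneous term in the transformation rule
is $-\tau\partial_2^3H$. Since $\tau\mu^{-3}\to0$, we obtain
\begin{equation*}
\mu^{-3}G'(z'_\tau)=G(z_\tau)+6\tau\mu^{-4}+O(\tau\mu^{-3}),
\end{equation*}
uniformly in~$l$. Subtract the equation for $\tau=0$ from the equation
for $\tau=t_l$. The Lipschitz property gives
$6t_l\mu_l^{-4}=O(t_l\mu_l^{-3})$, which is false as $l\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}

Number the pairs $(l,\tau)$ by $j=0,1,2,\dots$. Let $M$ be the quotient
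of $\ZZ\times(U\sqcup U')$ by the identifications
\begin{equation*}
(k,z)\sim(k+j,\gamma_jz),\qquad z\in U_j.
\end{equation*}
Every equivalence class has at most two elements. So the copies of $U$
embed in $M$ as pairwise disjoint open sets, and so do the copies
of~$U'$. A copy of $U$ and a copy of $U'$ are glued by at most one
map~$\gamma_j$, and this map has closed graph. Hence $M$ is a Hausdorff
symplectic 6-manifold. The gluings with $j=0,1$ make it connected.

By Lemma~\ref{glue}, the products $\star_A$ and $\star_{A'}$ define a
star product on~$M$. It is invariant under the symplectomorphism
$\phi:(k,z)\mapsto(k+1,z)$. A $\phi$-invariant connection would be given
by one connection on all copies of $U$ and one on all copies of~$U'$.
This contradicts Lemma~\ref{noconn}.

Next consider $M\times\RR^2$, with conjugate coordinates $q,r$ and the
Moyal product on the second factor. A connection on it which is
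invariant under $\phi\times\mathrm{id}$ would induce a $\phi$-invariant
connection on $M\times\{0\}$, by restriction and projection onto~$TM$.
So there is none. Repeating this gives the first assertion in all even
dimensions $\ge6$.

Finally, take the suspension: the quotient of $M\times\RR^2$ by the free
and proper $\ZZ$-action generated by
$(z,q,r)\mapsto(\phi z,q+1,r)$. The star product and the function $r$
descend to it, and $r\star f-f\star r=2\h\{r,f\}$. The Hamiltonian flow
of $r$ consists of the translations in~$q$. It is complete and preserves
the star product. A connection invariant under this flow would lift to a
connection invariant under $\phi\times\mathrm{id}$, and there is none.
This proves the second assertion. \qed

\section{The order of the second term}
\label{order}

In the example above, $\beta_2$ has order at most~7. For the Moyal
product, and for the products considered in \cite{Lich} and~\cite{GR},
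it has order~4. We now find the exact point where the local construction
of a connection breaks down.

\begin{theorem}\label{threshold}
Consider normalized star products on symplectic manifolds.
\begin{enumerate}
\item If $\beta_2$ has order $\le4$, then $\star$ determines a
symplectic connection, which is preserved by all local isomorphisms of
such star products.
\item For $\beta_2$ of order $\le5$, there is no assignment of linear
connections to star products which is compatible with local
isomorphisms, already in dimension~4.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (1) is that of Lichnerowicz and Gutt--Rawnsley, with the
additional use of adjoint operators. This allows terms of order~3 in one
argument.
\end{remark}

\begin{proof}
(1) In a Darboux chart, write the symmetric part of
$\beta_2-\frac12\Pi^2$ as $\delta E$. Then $E$ has order $\le4$, because
$\delta$ does not lower the order of an operator of order $\ge2$.
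Torsion-free symplectic connections $\nabla$ in the chart correspond
bijectively to symmetric tensors
$\Gamma^{abk}=\beta^{ia}\beta^{jb}\Gamma^k_{ij}$. Let $\Pi^2_\nabla$ be
$\Pi^2$ with covariant derivatives in place of partial ones. Expanding
it, we find
\begin{equation*}
\Pi^2_\nabla=\Pi^2+\delta\bigl(\tfrac13\Gamma^{ijk}
\partial_i\partial_j\partial_k+\text{an operator of order}\le2\bigr).
\end{equation*}
So the symmetric part of $\beta_2-\frac12\Pi^2_\nabla$ is
$\delta E_\nabla$, where
$E_\nabla=E-\frac16\Gamma^{ijk}\partial_i\partial_j\partial_k$ modulo
order~2. The operator $E_\nabla$ is defined intrinsically up to a vector
field.

Let $E_\nabla^*$ be its formal transpose with respect to the Liouville
measure. Then $E_\nabla-E_\nabla^*$ has order $\le3$. Its symbol of
order~3 is that of $E-E^*$ minus
$\frac13\Gamma^{ijk}\zeta_i\zeta_j\zeta_k$. Thus exactly one $\nabla$
makes the real part of this symbol vanish. This condition does not refer
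to coordinates.

(2) We repeat the construction of \S\ref{example} with a single pair of
coordinates $x,p$. Put $\theta=x\partial$, $b=\partial/\partial p$, and
$H=x\log x-x$ for $x>0$. Then
\begin{equation*}
X=b\log x,\qquad
\widehat X=X+\sum_{i\ge1}a_i\,\h^{2i}b^{2i+1}x^{-2i}
\end{equation*}
with real constants~$a_i$. An operator $x^{-2k}e(\theta)$, with $e$ a
polynomial, is regular at $x=0$ if $e$ vanishes at $0,1,\dots,2k-1$. Put
$T=\sum_{k\ge0}\h^{2k}b^{2k}x^{-2k}e_k(\theta)$ with $e_0=1$. Since
$[\log x,e(\theta)]=-e'(\theta)$, the coefficient of $\h^{2k}$ in
$Q=\widehat XT-TX$ is
\begin{equation*}
b^{2k+1}x^{-2k}\Bigl(-e_k'(\theta)+\sum_{i=1}^ka_ie_{k-i}(\theta)\Bigr).
\end{equation*}
By Hermite interpolation, choose $e_k$ of degree $\le4k-1$ such that
both $e_k$ and the polynomial in parentheses vanish at $0,\dots,2k-1$.
Then $T$ and $Q$ have polynomial coefficients, and their coefficients of
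$\h^2$ have order $\le5$.

In~\ref{charts}, take $R=Q$, $R'=0$, $\ell_\mu=\mathrm{id}$ and
$U=U'=\{|s|<1\}\subset\RR^4$. Use $\chi(x/\mu_l)$ as the cutoff in both
$A$ and~$A'$, and let
\begin{equation*}
U_j=\{\mu_l/2<x<2\mu_l,\ |s|<1,\ |s+\Lambda_l(c-\tau)|<1\}.
\end{equation*}
Since $H''=1/x$, the maps $\Psi_t$ again preserve operators with Laurent
polynomial coefficients and are polynomial in $t$ in each order in~$\h$.
So the proof of Lemma~\ref{glue} applies without change. It gives star
products on $U$ and $U'$ for which all $\gamma_j:U_j\to\gamma_j(U_j)$
are isomorphisms. On the coefficient of~$\h^2$, the map $\Psi_t$ acts by
conjugating with the flow and adding an operator of order $\le3$. Hence
the coefficients of $\h^2$ in $A$ and $A'$ have order $\le5$, and so do
the second terms of both products.

Suppose that connections on $U$ and $U'$ correspond under
all~$\gamma_j$. Let $G,G'$ be their symbols $\Gamma^p_{xx}$, and put
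$z_\tau=(\mu_l,0,\tau,0)$. At $x=\mu_l$ we have $H',H''=O(\mu_l^{-1})$
and $H'''=-\mu_l^{-2}$. As in Lemma~\ref{noconn},
\begin{equation*}
G'(z_\tau)=G(z_\tau)+\tau\mu_l^{-2}+O(\tau\mu_l^{-1}).
\end{equation*}
Comparing $\tau=0$ with $\tau=t_l$ gives
$t_l\mu_l^{-2}=O(t_l\mu_l^{-1})$, a contradiction.
\end{proof}

\begin{remark}
Our examples use functions which are flat at a point, and they live on
non-compact manifolds. We do not know whether an invariant star product
implies an invariant connection for analytic star products, on compact
manifolds, or for transitive actions. We also do not know whether one
can always take $M^\circ=M$ in Theorem~\ref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFFLS}
F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, D.~Sternheimer,
\emph{Deformation theory and quantization I, II}, Ann. Physics
\textbf{111} (1978), 61--151.

\bibitem{Bourbaki}
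N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9},
Springer, 2005.

\bibitem{Fedosov}
B.~Fedosov, \emph{Deformation quantization and index theory}, Akademie
Verlag, 1996.

\bibitem{Gabber}
O.~Gabber, \emph{The integrability of the characteristic variety}, Amer.
J. Math. \textbf{103} (1981), 445--468.

\bibitem{GR99}
S.~Gutt, J.~Rawnsley, \emph{Equivalence of star products on a symplectic
manifold: an introduction to Deligne's \v{C}ech cohomology classes},
J. Geom. Phys. \textbf{29} (1999), 347--392.

\bibitem{GR}
S.~Gutt, J.~Rawnsley, \emph{Natural star products on symplectic
manifolds and quantum moment maps}, Lett. Math. Phys. \textbf{66}
(2003), 123--139.

\bibitem{Hamachi}
K.~Hamachi, \emph{Differentiability of quantum moment maps},
arXiv:math/0210044.

\bibitem{Hor}
L.~H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{KT}
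P.~I.~Katsylo, D.~A.~Timashev, \emph{Natural differential operations on
manifolds: an algebraic approach}, arXiv:math/0607074.

\bibitem{Lich}
A.~Lichnerowicz, \emph{D\'eformations d'alg\`ebres associ\'ees \`a une
vari\'et\'e symplectique (les $*_\nu$-produits)}, Ann. Inst. Fourier
\textbf{32} (1982), no.~1, 157--209.

\bibitem{Tang}
X.~Tang, \emph{A counter example of invariant deformation quantization},
arXiv:math/0411626.

\bibitem{Vey}
J.~Vey, \emph{D\'eformation du crochet de Poisson sur une vari\'et\'e
symplectique}, Comment. Math. Helv. \textbf{50} (1975), 421--454.

\end{thebibliography}

\end{document}
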